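\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\sgn}{\mathrm{sign}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{Competitive division of bads is CLS-complete\\ with equal incomes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a manna is bad news for everyone, its competitive utility profiles are the critical points of the product of disutilities on the efficiency frontier. We show that finding even one of them is CLS-complete, for additive utilities, only bads, and \emph{equal incomes}. Hardness was recently proved for markets with unequal incomes. Those results do not cover the fair division rule itself, which is envy-free because incomes are equal.

The result persists if the agents have almost identical preferences, and if their incomes may differ by an exponentially small amount. The main tool is a group of polynomially many agents, all with the same income, who cancel the effect of another agent's income with exponential precision.
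\end{abstract}

\section{Introduction and main result}

The Competitive Equilibrium with Equal Incomes divides a manna efficiently and without envy. Bogomolnaia, Moulin, Sandomirskiy and Yanovskaya \cite{BMSY} describe it for any mixture of goods and bads under concave homothetic utilities. Their Theorem sorts problems into three types. In a \emph{positive} problem the competitive profile maximizes a product of utilities, so it solves a convex program. In a \emph{null} problem it is zero. In a \emph{negative} problem the competitive profiles are the strictly negative, efficient critical points of the product of disutilities.

The last description does not tell us how to find a competitive profile, and the authors anticipate that this will be difficult. Yet a division rule needs only one profile, and a better description could conceivably single out one that is easy to compute.

Two recent papers, by Liu, Ma, Tao, Yang and Zheng \cite{LMTYZ} and by Kroer, Mehta and Nan \cite{KMN}, prove that computing an equilibrium for additive bads is complete for the class $\mathrm{CLS}=\mathrm{PPAD}\cap\mathrm{PLS}$. Both choose unequal incomes as part of the construction; in \cite{KMN} they take the two values $1$ and $2^k$. Neither theorem covers equal incomes. Nor can we get there by splitting a rich agent into clones, because exponentially many are needed.

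We settle the case of equal incomes: \emph{finding one competitive profile of an additive all-bads problem is CLS-complete}. So the negative case of the Theorem in \cite{BMSY} is already as hard as finding a first-order optimum of an arbitrary quadratic program. Unless all of CLS is solvable in polynomial time, no selection from the competitive rule is computable in polynomial time.

\section{The role of equal incomes}

\paragraph{A numerical example}
Two agents share two bads, with marginal disutilities $(1,1+\gamma)$ and $(1+\gamma,1)$ for a small $\gamma>0$. Write the utility of agent $i$ as $-1/(1+\gamma y_i)$. There are three competitive profiles: $y=0$ and $y\approx\pm(\frac12,-\frac12)$. They are the critical points of $-\frac12(y_1^2+y_2^2)$ under the constraint $|y_1-y_2|\le1$.

More generally, when preferences are almost identical the competitive profiles are close to critical points of
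\[
G(y)-\tfrac12\sum\nolimits_u m_uy_u^2 .
\]
Here $m_u$ is the total income of the agents of type $u$, which we call a \emph{mass}. The function $G$ is a sum of convex piecewise linear functions of the differences $y_u-y_v$, and we can choose it freely.

To encode a quadratic program we need terms $(y_u-y_v)^2$ with exponential precision. A known chain of auxiliary agents produces them, provided these agents have negligible mass. With equal incomes every mass is at least $1$, and the auxiliary agents spoil the precision they are meant to supply.

We build a device, the \emph{anchor}, that cancels the mass of an agent with exponential precision and also cancels the masses of its own members. It consists of counters placed in series. Each counter pauses at regular intervals, at every scale. During a pause it adjusts the forces that offset its own masses, while the counters below it keep the device working. Each counter is shorter than the previous one, so the series ends.

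\paragraph{Contents}
Section 3 reviews the literature and Section 4 gives the model. The Theorem is stated in Section 5, and its building blocks in Section 6. The proofs are in Section 7.

\section{Related literature}

1. For additive goods the competitive division is computable in strongly polynomial time \cite{O}. For bads it is computable in polynomial time if the number of agents or of items is fixed \cite{BS,GM}. An $\eta$-approximation takes time polynomial in $1/\eta$ \cite{BCM,CGMM1,CKMN}. Our Theorem is evidence that $1/\eta$ cannot be replaced by $\log(1/\eta)$.

2. The closest papers are \cite{LMTYZ} and \cite{KMN}. Like them we reduce from the quadratic programs of \cite{FGHS2} and use a market whose equilibria all lie near one known price vector. Lemma 1 is a variant of this idea. Lemma 3 is essentially the maximum--minimum chain of \cite{LMTYZ}. What is new here is the anchor (the Proposition) and its use in Subsection 7.5.

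3. Two older ideas enter the anchor. Its links are a dual form of the counting networks of Zadeh \cite{Z} and Disser and Skutella \cite{DS}; the latter is also used in \cite{KMN}. Giving logical gates geometrically decreasing weights goes back to Krentel \cite{Kr}.

\section{The model}

A finite set $N$ of agents shares a finite set $A$ of bads, one unit of each. Agent $i$ has utility $U_i=-\sum_a d_{ia}z_{ia}$, with rational $d_{ia}>0$. Such a problem is negative in the sense of \cite{BMSY}. We write prices as positive wages $\pi_a$.

\medskip\noindent\textbf{Definition 1.} \emph{Let $z$ be a feasible allocation, $\pi\gg0$, and $e_i=\max_a\pi_a/d_{ia}$. The pair $(z,\pi)$ is $\eta$-competitive if for all $i,a$}
\[
z_{ia}>0\Longrightarrow\pi_a=e_id_{ia},\qquad |\pi\cdot z_i-1|\le\eta .
\]

It follows that $\pi_a=\min_ie_id_{ia}$. For $\eta=0$ these are the competitive divisions with equal incomes (Lemma 6 in \cite{BMSY}), and $e_i=1/|U_i|$.

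We use two known results.

\smallskip\noindent\emph{Fact A} \cite{FGHS2}. The following problem is CLS-complete. Given a rational quadratic polynomial $Q$ on $[0,1]^k$ and $\varepsilon>0$ in binary, find an \emph{$\varepsilon$-KKT point}. This is a point $v\in[0,1]^k$ with $\partial_iQ(v)\le\varepsilon$ whenever $v_i>0$, and $\partial_iQ(v)\ge-\varepsilon$ whenever $v_i<1$.

\smallskip\noindent\emph{Fact B} \cite{CGMM1,CGMM2,FGHS1}. Computing an exact competitive division of additive bads is in $\mathrm{PPAD}\cap\mathrm{PLS}=\mathrm{CLS}$.

\section{Main result}

\noindent\textbf{Theorem.} \emph{Computing a competitive division with equal incomes in an additive all-bads problem is CLS-complete. More precisely, given $Q$ and $\varepsilon$ as in Fact A, we can construct in polynomial time an all-bads problem and a rational $\eta>0$ such that:}

$i)$ \emph{every $\eta$-competitive division yields, in polynomial time, an $\varepsilon$-KKT point of $Q$;}

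$ii)$ \emph{for an exact competitive division, its utility profile suffices for this purpose;}

$iii)$ \emph{$d_{ia}\le(1+\varepsilon)d_{ja}$ for all $i,j,a$.}

\medskip By $ii)$, it is CLS-hard to find any strictly negative, efficient critical point of the product of disutilities. Hardness extends to every class of negative problems containing the additive all-bads ones, and in particular to a mixed manna. We claim membership in CLS only for additive bads.

\section{Networks, springs and anchors}

A \emph{network} has finitely many nodes, among them a \emph{ground} $0$. Node $u$ has a position $y_u\in\mathbb R$ and an integer mass $m_u\ge1$. An \emph{edge} is a term $\varphi(y_u-y_v)$, where $\varphi$ is convex and piecewise linear with rational data. We identify the network with the sum $G$ of its edges, up to an additive constant. A linear term in $y_u$ is understood as an edge to the ground.

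Call $g$ a $\delta$-subgradient of $\varphi$ at $t$ if $\varphi(t')\ge\varphi(t)+g\cdot(t'-t)-\delta$ for all $t'$. An edge $\varphi(y_u-y_v)$ that carries $g$ exerts the \emph{force} $g$ on $u$ and $-g$ on $v$. A \emph{$\delta$-equilibrium} is a vector $y$, together with a $\delta$-subgradient on each edge, such that the total force on every node $u$ is within $\delta$ of $m_uy_u$.

\medskip\noindent\textbf{Lemma 1.} \emph{Fix a network $G$, radii $R_u\in[0,7]$ for $u\neq0$, and $\delta>0$. In time polynomial in their size and in $\sum m_u$ we can compute numbers $\Omega,\eta>0$ and an all-bads problem with $\sum m_u$ agents, with the following property. Add to $G$ the \emph{fences} $\Omega(|y_u-y_0|-R_u)_+$. Every $\eta$-competitive division gives a $\delta$-equilibrium $y$ of the fenced network, with}
\[
|y_u-y_0|\le R_u+\tfrac12,\qquad |y_0|\le8 .
\]
\emph{The vector $y$ is read off from the numbers $e_i$, and $d_{ia}\le(1+\delta)d_{ja}$ for all $i,j,a$.}

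\medskip From now on positions are measured from the ground, and $|\cdot|$ is the Euclidean norm.

\medskip\noindent\textbf{Definition 2.} \emph{A \emph{spring} of stiffness $W$, inner mass $\mu\in\{0,1\}$, range $R$ and accuracy $\delta$ is a network $S(p,p',w)$ with two terminals $p,p'$ and at most $W$ inner nodes $w$. It comes with a map $w^*(p,p')$ whose coordinates are $1$-Lipschitz in each terminal. For $|p|,|p'|\le R$ and $|w|_\infty\le8$ we require}
\begin{align*}
S(p,p',w)&\ge\tfrac12W(p-p')^2+\tfrac12\mu|w|^2+|w-w^*|^2-\delta,\\
S(p,p',w^*)&\le\tfrac12W(p-p')^2+\tfrac12\mu|w^*|^2+\delta .
\end{align*}
\emph{An \emph{anchor} is a spring of inner mass $1$ and range $7$ in which $p'$ is the ground (so only $p'=0$ is considered), and $w^*(0)=0$.}

\medskip The next lemma says that a spring acts like the quadratic $\frac12W(p-p')^2$ whenever its inner nodes are close to equilibrium.

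\medskip\noindent\textbf{Lemma 2.} \emph{Let $(g_p,g_{p'},g_w)$ be a $\delta$-subgradient of such a spring at a point of its domain with $|p|\le R-\frac12$. If $|g_w-\mu w|+\sqrt\delta\le E$, then}
\[
|w-w^*|\le3E,\qquad |g_p-W(p-p')|\le16E\max\{\sqrt W,2E\}.
\]

\noindent\textbf{Lemma 3.} \emph{For every $K$ there is a spring of stiffness $8K^2$, inner mass $0$, range $3$ and accuracy $144K^24^{-K}$, computable in time polynomial in $K$. It has ``upper'' nodes $a_1,\dots,a_K$ and ``lower'' nodes $b_1,\dots,b_K$. The map $w^*$ is symmetric in $p,p'$, and satisfies $|w^*|_\infty\le6$ and $a_j^*(-p,-p')=-b_j^*(p,p')$.}

\medskip We call positive multiples of this network \emph{light springs}. They cannot be used directly, because every node has positive mass. The key result removes this obstacle.

\medskip\noindent\textbf{Proposition.} \emph{For every large $K$ there are integers $\nu,W_0$, bounded by a polynomial in $K$, with the following property. For each integer $W\in[W_0,2^K]$ we can construct, in time polynomial in $K$, an anchor of stiffness $W$ and accuracy $2^{-K}$ with $\nu$ inner nodes.}

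\medskip It matters that $\nu$ does not depend on $W$.

\section{Appendix: Proofs}

\subsection{Lemma 1}

Let $\Omega$ be $23\sum m_u+1$ plus the sum of the Lipschitz constants of the edges of $G$. Split each edge of the fenced network into a linear part and \emph{kinks} $J(y_v+\theta-y_u)_+$ with $J>0$. Up to a constant, the network is then
\[
\sum_{\text{kinks}}J\max\{-y_u,-y_v-\theta\}+\sum_uc_uy_u .
\]
Let $\gamma>0$ be small and $\eta=\gamma^2$. The constants in $O(\cdot)$ below depend on the network and have polynomially many bits, so a small enough $\gamma$ has polynomially many bits as well.

Node $u$ becomes $m_u$ identical agents. There are two kinds of bads.
\begin{itemize}
\item The \emph{private} bad of $u$ has disutility $s_u=m_u-\gamma c_u$ for $u$, and $s_u(1+20\gamma)$ for everyone else.
\item The bad of a kink has disutility $\gamma J$ for $u$, $\gamma J(1+\gamma\theta)$ for $v$, and $\gamma J(1+30\gamma)$ for everyone else.
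\end{itemize}
Fix an $\eta$-competitive division. Identical agents have the same number $e_i$; write it as $e_u=1+\gamma y_u$.

\smallskip\noindent\emph{Step 1. A first bound.} Total wages are at most $2\sum m_u$, so $\min_ue_u=O(1)$, and the kink bads pay $O(\gamma)$ in total. If $e_u>(1+20\gamma)e_v$, then $u$ gets no private bad and cannot earn her income. Hence $e_u\le(1+20\gamma)e_v$ for all $u,v$.

The wage of the private bad of $u$ is therefore $s_ue_u$. Summing all wages gives $e_u=1+O(\gamma)$, and then $|y_u-y_v|\le21$. Agents of $v\neq u$ get some of the private bad of $u$ only if $e_u=(1+20\gamma)e_v$, which implies $y_u-y_v\ge19$.

\smallskip\noindent\emph{Step 2. Forces.} The bad of a kink pays $\gamma J(1+O(\gamma))$ and goes only to $u$ and $v$. Let $\sigma$ be the share of $u$. If $\sigma>0$ then $y_u\le y_v+\theta+O(\gamma)$, and if $\sigma<1$ then $y_u\ge y_v+\theta-O(\gamma)$. So $J\sigma$ is an $O(\gamma)$-subgradient of the kink.

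Let $g_u$ be the resulting total force on $u$. The income equation of the agents of $u$, divided by $\gamma$, reads
\begin{equation}\label{inc}
m_uy_u=g_u+x_u+O(\gamma).
\end{equation}
Here $\gamma x_u$ is what others earn from the private bad of $u$, minus what $u$ earns from the private bads of others. Summing over $u$ gives $\sum m_uy_u=O(\gamma)$, so $|y_u|\le22$.

\smallskip\noindent\emph{Step 3. The fences hold.} Suppose $V=\{u\ne0:y_u-y_0>R_u+\frac12\}$ is not empty. By Step 1, members of $V$ earn nothing from the private bads of nodes outside $V$. So $\sum_Vx_u\ge0$, and \eqref{inc} gives $\sum_Vg_u\le23\sum m_u$. But each fence in $V$ exerts the force $\Omega$, which contradicts the choice of $\Omega$.

The lower bound on $y_u-y_0$ is symmetric. All differences are now at most $15$, so every $x_u$ is zero and \eqref{inc} is the desired equilibrium. Finally $\sum m_uy_u=O(\gamma)$ gives $|y_0|\le8$. $\blacksquare$

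\subsection{Lemma 2}

For $|h|\le\frac12$ put $D_h=|w^*(p+h,p')-w|$, so that $D_h\le D_0+\sqrt W|h|$. Apply the subgradient inequality at the point $(p+h,p',w^*(p+h,p'))$ and use both bounds of Definition 2. With $e=|g_w-\mu w|$ we get
\[
\big(g_p-W(p-p')\big)h+D_0^2\le\tfrac12Wh^2+\tfrac12D_h^2+eD_h+3\delta .
\]
For $h=0$ this gives $D_0\le3E$. For $h=\pm\min\{E/\sqrt W,\frac12\}$ we have $D_h\le4E$, so the right side is at most $16E^2$. $\blacksquare$

\subsection{Lemma 3}

Put $a_0=p$, $b_0=p'$, $r_j=6\cdot2^{-j}$, $v_j=a_j-b_j$, and
\[
\alpha_j=a_j-\max\{a_{j-1},b_{j-1}\}+\tfrac12r_j,\qquad
\alpha'_j=\min\{a_{j-1},b_{j-1}\}+\tfrac12r_j-b_j .
\]
Then $v_j+r_j=|v_{j-1}|+\alpha_j+\alpha_j'$. Define $w^*$ by $\alpha_j=\alpha_j'=0$. At $w^*$ we have $|v_j|\le r_j$ and $a_j+b_j=p+p'$, and the stated properties of $w^*$ follow.

Let $Z$ be the sum of
\[
\sum_{j=1}^K(2r_jv_j+r_j^2)=v_0^2-v_K^2+\sum_{j=1}^K\big[(v_j+r_j)^2-v_{j-1}^2\big]
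\]
and of $C$ times the following penalties: $(|v_K|-r_K)_+$, and, for each $j$ and $x\in\{a_{j-1},b_{j-1}\}$, the terms $(x-a_j-\frac12r_j)_+$ and $(b_j-x-\frac12r_j)_+$.

The bracket is at least $\alpha_j^2+\alpha_j'^2$ when $\alpha_j,\alpha'_j\ge0$. All variables are bounded, so for a large absolute constant $C$ the penalties give
\[
Z\ge v_0^2+\sum_j(\alpha_j^2+\alpha_j'^2)-r_K^2 .
\]
At $w^*$ we have $Z\le v_0^2$. Each inner node is within $\sum_j(|\alpha_j|+|\alpha_j'|)$ of its position in $w^*$. Hence $|w-w^*|^2\le4K^2\sum_j(\alpha_j^2+\alpha_j'^2)$, and $4K^2Z$ is the required spring. $\blacksquare$

\subsection{The Proposition}

Notation in this subsection is local. We write $\poly$ for a fixed polynomial bound in $K$, independent of $W$.

We first prescribe a path for all nodes. We then choose edges so that, along this path, the force on each inner node is its position and the force on the terminal is $W$ times its position, up to an error $\poly\cdot W$. The path is exponentially long, so this error becomes negligible when we rescale in Step 7.

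\medskip\noindent\textbf{Step 1. The schedule.}
Let $b=2K^2$ and $\beta_q=b+2q\le 2b$. For $1\le q\le K-1$, a \emph{$q$-step} is a string of length $K-q$ with digits in $\{\pm1,\dots,\pm\beta_q/2\}$. Order all steps lexicographically, after padding them with zeros to length $K$.

The \emph{window} of a string of length $j$ is the set of steps that begin with this string; $j$ is its \emph{depth}. A window is an interval of the order. Changing the signs of all later digits reverses this interval. The window is \emph{$q$-alive} if its $j$ digits are at most $\beta_q/2$ in absolute value. It then contains
\[
N_j^q=\beta_q^{K-q-j}\quad\text{$q$-steps}\qquad(N_j^q=0\text{ if }j>K-q).
\]
Otherwise it contains no $q$-step.

Run in order through the steps with a negative first digit, spending one unit of time on each. Let $\tau_q$ be the time spent so far in $q$-steps. The anchor has nodes $c_1,\dots,c_K$, which follow the path
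\[
c_r=\sum_{q\ge r}\tau_q .
\]
So $c_1$ equals the time; it is the terminal. The node $c_K=0$ is the ground.

In the end we use only the time interval $I$ spent in the window of the string $(-2)$. Its length is $L\ge b^{K-2}$. For every $q$ there are $q$-steps both before and after $I$.

\medskip\noindent\textbf{Step 2. The nodes of stage $r$.}
Stage $r$, for $1\le r\le K-1$, joins $X=c_r$ to $C=c_{r+1}$. Until Step 7 we fix $r$ and write
\[
\beta=\beta_r,\quad \ell_j=\beta^{K-r-j},\quad n=\max\{0,K-r-3\},
\]
\[
\bar c=\tfrac12(X+C),\quad v_j=\dist(\tau_r,\ell_j\mathbb Z).
\]
Thus $\ell_n\le\beta^3$ and $v_0=X-C$. Since $\beta_q/\beta\le1+1/K$, we have
\begin{equation}\label{size}
N_j^>:=\sum_{q>r}N_j^q\le\ell_j\sum_{q>r}3\beta^{r-q}\le\ell_j .
\end{equation}

A time is \emph{regular} if it is interior to an $r$-step. Until Step 7 we consider only regular times. There is then a current window of each depth $j\le n$, and $v_j$ is the time spent in $r$-steps between now and the nearer end of that window.

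Let $k$ be the number of $r$-alive windows of depth $j$ lying between the current one and the nearer end of the current window of depth $j-1$. We are in the \emph{outer} case at depth $j$ if the nearer ends of these two current windows are on the same side, and in the \emph{inner} case otherwise. Then
\begin{equation}\label{vrec}
v_{j-1}=k\ell_j+v_j\ \text{ (outer)},\qquad v_{j-1}=(k+1)\ell_j-v_j\ \text{ (inner)}.
\end{equation}
Put $o_j=1$ in the outer case and $o_j=-1$ in the inner case. Put $h_j=1$ in the first half of the current window of depth $j$, and $h_j=-1$ in its second half. Then $h_0=1$ and
\[
h_j=h_{j-1}o_j,\qquad o_j=\sum_{i=1}^{\beta-1}(-1)^i\,\sgn(v_{j-1}-i\ell_j/2).
\]

The nodes of the stage come in \emph{pairs} $p=(p^+,p^-)$, with \emph{spread} $v_p=p^+-p^-$. Each pair has a depth $j\le n$ and a \emph{sign} $s_p=\pm1$, constant on each window of depth $j$. Its path is
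\[
p^\pm=\bar c\pm\tfrac12s_pv_j .
\]
Since $v_j=0$ between windows, the path extends continuously to all times, and every node moves at speed $0$ or $1$.

At each depth there is one \emph{backbone} pair, with sign $+1$. At depth $0$ it is $(X,C)$. The other pairs are \emph{gates}, grouped in quadruples. A quadruple with inputs $\alpha,\alpha'\in\{\pm1\}$ has one gate for each choice $(\pm,\pm)$. The sign of this gate is that of
\[
\sigma_p=\pm\alpha\pm\alpha'-1 .
\]
Exactly one of the four gates is positive, and the four values $|\sigma_p|$ always add up to $6$. At depth $j\in\{1,\dots,n\}$ we use the following quadruples.
\begin{itemize}
\item If $j\ge2$, a \emph{direction} quadruple with inputs $h_{j-2}$ and $o_{j-1}$. Then $h_{j-1}$ equals $1$ plus the signs of its gates $(+,+)$ and $(-,-)$.
\item For $k=1,\dots,\beta/2$, a \emph{digit} quadruple with inputs $h_{j-1}$ and $\sgn(k\ell_j-v_{j-1})$.
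\item For each $q<r$, a \emph{$q$-quadruple}. Its first input is the sign of gate $(+,+)$ in the $q$-quadruple of depth $j-1$, or $1$ if $j=1$. Its second input is $\sgn(v_{j-1}-(r-q)\ell_j)$. Its gate $(+,+)$ is positive exactly when the current window of depth $j$ is $q$-alive.
\end{itemize}
So each $\sigma_p$ at depth $j$ is a constant plus a sum of terms $\pm\sgn(v_{p'}-\theta)$. In each term, either $p'$ is an earlier gate and $\theta=0$, or $p'$ is the backbone of depth $j-1$ or $j-2$ and $\theta$ is a multiple of $\ell_j$. In both cases, on the path,
\begin{equation}\label{dom}
|v_{p'}-\theta|\ge v_j=|v_p| .
\end{equation}

We have now listed all nodes. Let $\nu\le\poly$ be the total number of inner nodes, namely $c_2,\dots,c_{K-1}$ and the nodes of positive depth in all stages. Set
\[
\Lambda=48bK(\nu+1)^2,\qquad W_0=8b^3(1+160b)\Lambda .
\]

\medskip\noindent\textbf{Step 3. Couplings, links and counters.}
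If the nodes of a pair receive the forces $g^+$ and $g^-$, we call $\frac12(g^+-g^-)$ its \emph{spread force} and $\frac12(g^++g^-)$ its \emph{mean force}. An edge $\varphi(v_p)$ exerts only a spread force. The \emph{coupling} $\varphi(v_p-v_{p'})$ stands for the two edges
\[
\tfrac12\varphi\big(2(p^+-p'^+)\big)+\tfrac12\varphi\big(2(p'^--p^-)\big).
\]
The coupling $\varphi(v_p+v_{p'})$ is obtained by exchanging the two nodes of $p'$.

On the path, both edges of a coupling have the same argument. Suppose they carry $g+t$ and $g-t$. Then the spread forces are those of the function $\varphi(v_p\mp v_{p'})$ with subgradient $g$, and the mean forces are $t$ on $p$ and $-t$ on $p'$. We take $t=0$ unless stated otherwise.

Take a pair of depth $j-1$ with spread $v$ and a pair of depth $j$ with spread $v'$. The \emph{link} between them, with capacity $F$ and threshold $k_0$, is the sum of couplings
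\[
F\sum_{i=k_0}^{\beta/2-1}\Big[(v-v'-i\ell_j)_++(v+v'-(i+1)\ell_j)_+\Big].
\]
Suppose both pairs are positive and $k\ge k_0$. By \eqref{vrec} exactly one term is at its kink. For any \emph{load} $\lambda\in[0,F]$, let this term carry $\lambda$ in the outer case and $F-\lambda$ in the inner case. The spread force on $v'$ is then $-\lambda$, and that on $v$ is
\begin{equation}\label{link}
2F(k-k_0)+\lambda\ \text{ (outer)},\qquad 2F(k+1-k_0)-\lambda\ \text{ (inner)}.
\end{equation}
Suppose instead that the deeper pair is negative, and that either the other pair is negative or $k<k_0$. Then no argument is positive, and the link can exert zero force.

Let $\lambda_j^q$ be the number of $q$-steps between the current step and the nearer end of the current window of depth $j$. If $q=r$, the current step itself counts as $\frac12$. So $|\lambda_0^q-\tau_q|\le\frac12$. If the current window of depth $j$ is not $q$-alive, then $\lambda_{j-1}^q=\lambda_j^q=0$. If it is, then $0\le\lambda^q_j\le N_j^q/2$ and
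\begin{equation}\label{lrec}
\lambda_{j-1}^q=\begin{cases}(k+q-r)N_j^q+\lambda_j^q&\text{(outer)},\\ (k+1+q-r)N_j^q-\lambda_j^q&\text{(inner)}.\end{cases}
\end{equation}

We define \emph{counter $q$} for every $q=1,\dots,K-1$. If $q\ge r$ it uses the backbone pairs. If $q<r$ it uses $(X,C)$ and the gates $(+,+)$ of the $q$-quadruples. It has three kinds of terms.
\begin{itemize}
\item Between depths $j-1$ and $j$, a link with capacity $N_j^q/2$ and threshold $(r-q)_+$.
\item If $q>r$, the linear terms $(q-r)N_j^qv_{j-1}$ on the backbone, for $1\le j\le n$.
\item On its pair of depth $n$, an edge whose slope is $0$ for negative spread, and is $\lambda_n^q$ at spread $v_n$ in a $q$-alive window.
\end{itemize}
The last edge is well defined and convex. Indeed, by the symmetry of windows, $\lambda_n^q$ is the same nondecreasing step function of $v_n$ in all $q$-alive windows. It has at most $\beta^3$ jumps.

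Give the links the loads $\lambda_j^q$. By \eqref{link} and \eqref{lrec}, \emph{counter $q$ exerts the spread force $\lambda_0^q$ on $(X,C)$, and no other force.}

\medskip\noindent\textbf{Step 4. The balancing network: gates.}
We next build a network $B$ on the nodes of the stage. It will give every pair of positive depth the spread force $v_p/2$ and the mean force $\bar c$. The force on each of its nodes then equals its position.

\smallskip\noindent\emph{Digit edges.} Let $t_j\in\{0,\dots,\beta-1\}$ be the number of $r$-alive windows of depth $j$ that precede the current one inside the current window of depth $j-1$. For each $k=1,\dots,\beta-1$ there is a node, called a \emph{rail}, which is at $\bar c+v_j/2$ if $t_j<k$ and at $\bar c-v_j/2$ otherwise. For $k\le\beta/2$ it is the node $p^+$ of gate $(+,+)$ in digit quadruple $k$. For $k>\beta/2$ it is the node $p^-$ of gate $(-,+)$ in digit quadruple $\beta-k$.

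During an $r$-alive window of depth $j$, the center $\bar c$ advances by $A_j=\ell_j/2+N_j^>$. By \eqref{size}, $A_j\le2\ell_j$. Join each rail of depth $j$ to each node $y$ of greater depth by the edge $\frac12A_j|y-\text{rail}|$.

Since $|y-\bar c|\le v_j/2$, we may choose subgradients according to the side of $\bar c$ on which the rail lies. The rails of depth $j$ then exert on $y$ the force $A_jt_j$ plus a constant. The gate $p$ containing a rail receives in return $s_p$ times a constant spread force in $[0,\nu\ell_j/2]$, and a mean force of size at most $\nu\ell_j$.

We compare these forces with $\bar c$. Inside the current window of depth $i-1$, the steps that precede the current window of depth $i$ are of three kinds:
\begin{itemize}
\item those of $t_i$ windows that are $r$-alive;
\item a fixed number whose $i$th digit is below $-\beta/2$;
\item possibly one more, the string that defines the window of depth $i-1$.
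\end{itemize}
Therefore $\bar c-\sum_{i<j}A_it_i$ is within $A_{j-1}+K\le3\beta\ell_j$ of a constant. Add to each pair a linear term, equal on its two nodes, to cancel the constants. The mean force on a pair of depth $j$ now differs from $\bar c$ by a \emph{residual} of size at most $(3\beta+\nu)\ell_j$.

\smallskip\noindent\emph{Controls.} Give a gate $p$ of depth $j$ the weight $J=8\beta\Lambda\ell_j$ if it is a direction gate, and $J=\Lambda\ell_j$ otherwise. For each term $\pm\sgn(v_{p'}-\theta)$ of $\sigma_p$, add the coupling $J|v_{p'}-\theta\mp v_p|$. For the constant term $\sigma^0$ of $\sigma_p$, add the edge $-J\sigma^0v_p$.

By \eqref{dom}, each such coupling can exert the spread force $J\,\sgn(v_{p'}-\theta)$ on $p'$. The total spread force of these terms on $p$ is then $-J\sigma_p$.

From its rail and from the gates it controls, $p$ receives a spread force $s_pO_p$, where $O_p$ is a \emph{constant}. We have $0\le O_p\le J/2$. Indeed $O_p\le(2\beta+32)\Lambda\ell_j$ for a direction gate, $O_p\le\nu\ell_j/2$ for a digit gate, and $O_p\le4\Lambda\ell_{j+1}$ in a $q$-quadruple.

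\smallskip\noindent\emph{Guides.} Couple $p$ with the backbone of its depth by
\[
5J\big[(v_p-v_j)_++(-v_p-v_j)_+\big].
\]
One of the two terms is at its kink. Let it carry
\[
J|\sigma_p|-O_p+v_j/2\ \in\ [J/2,\,4J].
\]
The total spread force on $p$ is now $s_pv_j/2=v_p/2$, as required.

Let $P_j$ be the number of pairs of depth $j\ge1$, and put $P_0=0$. The values $|\sigma_p|$ have a constant sum in each quadruple. So the guides exert on the backbone of depth $j\geq1$ a constant spread force minus $(P_j-1)v_j/2$.

\medskip\noindent\textbf{Step 5. The balancing network: backbone.}
The controls exert on the backbone of depth $j<n$ a spread force that is a nondecreasing step function of $v_j$. Its jumps occur at multiples of $\ell_{j+2}$. Each jump is at most $\kappa\ell_{j+2}$, where $\kappa=80\beta\Lambda$: the direction gates contribute at most $64\beta\Lambda\ell_{j+2}$, and the others at most $16\Lambda\ell_{j+1}$. Define
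\[
\zeta_{i,j}=\ell_{i+2}\big(\lfloor v_j/\ell_{i+2}\rfloor+\tfrac12\big)\quad(i\le j\le i+2),\qquad\zeta_{i,j}=0\quad(j>i+2).
\]
Add a convex edge in $v_j$ that raises all these jumps to $\kappa\ell_{j+2}$ and adjusts the constant. We choose it so that, together with the controls and the constant part of the guides, it exerts exactly $\kappa\zeta_{j,j}$.

Put $\lambda_j^>=\sum_{q>r}\lambda_j^q$, and
\begin{align*}
L_j&=W\lambda_j^>+\sum_{i<j}\big(\tfrac12P_iv_j-\kappa\zeta_{i,j}\big),\\
2F_j&=WN_j^>+\tfrac12\sum_{i<j}P_i\ell_j-\kappa\ell_j\min\{j,2\}.
\end{align*}
In particular $L_0=WC$. Join the backbones of depths $j-1$ and $j$ by a link with capacity $F_j$, threshold $0$ and load $L_j$.

This load is admissible. At least $N_{j+1}^{r+1}$ of the $(r+1)$-steps lie between the current step and the nearer end of the current window of depth $j$; they are those whose digit $j+1$ is extreme. Likewise at least $N_{j+2}^{r+1}$ of them lie between the current step and the middle of this window. Both numbers are at least $\ell_j/\beta^3$, because $j\le K-r-3$. Also $0\le\zeta_{i,j}\le\ell_j/2$ for $i<j$. Hence
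\begin{equation}\label{slack}
\min\{L_j,\;F_j-L_j\}\ge(W/\beta^3-\kappa)\ell_j\ge\Lambda\ell_j .
\end{equation}

If $j\le i+2$, then $\zeta_{i,j-1}$ and $\zeta_{i,j}$ satisfy the relation \eqref{vrec}. If $j>i+2$, then $\zeta_{i,j-1}$ is constant and $\zeta_{i,j}=0$. Combine this with \eqref{vrec}, \eqref{link} and \eqref{lrec}. After we add a suitable linear term in $v_{j-1}$, the link exerts on the backbone of depth $j-1$ the spread force
\[
W\lambda_{j-1}^>+\sum_{i<j}\big(\tfrac12P_iv_{j-1}-\kappa\zeta_{i,j-1}\big)=L_{j-1}+\tfrac12P_{j-1}v_{j-1}-\kappa\zeta_{j-1,j-1}.
\]
For $1\le j<n$, the total spread force on the backbone of depth $j$ is therefore
\[
-L_j+\big(L_j+\tfrac12P_jv_j-\kappa\zeta_{j,j}\big)+\kappa\zeta_{j,j}-\tfrac12(P_j-1)v_j=\tfrac12v_j .
\]
At depth $0$ it is $WC$. At depth $n$ all the quantities involved are at most $\poly\cdot W$, so the desired equation holds up to this error. The last remark also covers the case $n=0$.

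It remains to remove the residuals of Step 4. Pass the residual of each gate to the backbone through the term of its guide that is at its kink. Then pass the accumulated residuals up to $(X,C)$ through the link terms that are at their kinks.

A coupling of depth $j$ needs $|t|\le\nu(3\beta+\nu)\ell_j\le\Lambda\ell_j/4$ for this. By \eqref{slack} and the bounds on the guides, each of its two edges still carries a value at distance at least $\Lambda\ell_j/4$ from both ends of its subdifferential. Call these edges \emph{firm}.

All pairs of positive depth now have mean force $\bar c$. Let $\nu_r$ be the number of nodes of positive depth in the stage. Apart from the linear terms, forces add up to zero. So the mean force on $(X,C)$ is $-\nu_r\bar c/2$ plus a constant, which we cancel by a linear term.

To sum up, \emph{up to errors $\poly\cdot W$, the network $B$ exerts on each node of positive depth a force equal to its position. It exerts $WC-\nu_r\bar c/2$ on $X$, and $-WC-\nu_r\bar c/2$ on $C$.}

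\medskip\noindent\textbf{Step 6. Growth.}
For any two nodes $y,y'$ of the stage, with depths $i\le j$, add to $B$ the \emph{tether} $6\Lambda L(|y-y'|-\ell_i)_+$. On the path $|y-y'|\le\ell_i/2$, so tethers exert no force.

Displace the nodes by a vector $\Delta$ whose coordinates differ by at most $3L$. The \emph{excess} of an edge is its increase minus the increase predicted by the subgradient it carries. It is nonnegative.

Let a firm edge of depth $j$ change length by $d$, and let $i\ge j-1$ be the smaller depth of its two ends. If $|d|\le3\ell_i$, its excess is at least $\Lambda\ell_j|d|/4\ge\Lambda d^2/(12\beta)$. If $|d|>3\ell_i$, the parallel tether has excess at least $3\Lambda L|d|\ge\Lambda d^2$. In the same way, the tether between the two backbone nodes of depth $n$ has excess at least $\Lambda d^2-9\Lambda\ell_n^2$.

The firm edges and this last tether form a spanning tree of the stage. Let $\omega_r$ be the largest difference between two coordinates of $\Delta$ in the stage. By the Cauchy--Schwarz inequality, the total excess of $B$ is at least
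\begin{equation}\label{growth}
\frac{\Lambda\,\omega_r^2}{24b(\nu+1)}-\poly .
\end{equation}

\medskip\noindent\textbf{Step 7. Assembling the stages.}
First we extend Steps 3 to 6 to the times in $I$ that are not regular for stage $r$. Such a time lies in a closed interval between two consecutive $r$-steps. On this interval the stage moves rigidly. So the limits of our subgradients at its two ends are subgradients throughout, and so are their convex combinations. The bound \eqref{growth} is preserved.

The forces required of $B$ are affine in $C$ on the interval, so we take for $B$ the convex combination that matches the current value of $C$. For counter $q$, the current value of $\tau_q$ lies between the two limits of $\lambda_0^q$, so we take the combination that exerts $\tau_q$.

Write $\bar c_r$ for the center of stage $r$. Along the path,
\[
f_r:=Wc_1+\sum_{i=2}^rc_i+\sum_{i<r}\nu_i\bar c_i+\tfrac12\nu_r\bar c_r=\sum_qw_{rq}\tau_q
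\]
for constants $w_{rq}\in[W,W+\nu]$. The network of stage $r$ consists of $B$, of $w_{rq}$ times counter $q$ for each $q\le r$, and of $w_{rq}-W$ times counter $q$ for each $q>r$. Its spread force on $(c_r,c_{r+1})$ is $f_r$, up to $\poly\cdot W$.

Let $G$ be the sum of all stages. Up to the same error, the force on $c_1$ is $f_1-\nu_1\bar c_1/2=Wc_1$. The force on $c_r$, for $2\le r\le K-1$, is
\[
(f_r-\tfrac12\nu_r\bar c_r)-(f_{r-1}+\tfrac12\nu_{r-1}\bar c_{r-1})=c_r .
\]

Put $H(c_1,w)=\frac12(Wc_1^2+|w|^2)$, where $w$ lists the inner nodes. We have shown that at every point $y^*$ of the path over $I$, the network $G$ has a subgradient $g$ within $\poly\cdot W$ of $\nabla H(y^*)$. With the ground fixed we have $|\Delta|^2\le K(\nu+1)\sum_r\omega_r^2$. So \eqref{growth} and the choice of $\Lambda$ give
\[
G(y^*+\Delta)\ge G(y^*)+g\cdot\Delta+2|\Delta|^2-\poly .
\]

Along the path, $G-H$ changes at rate at most $\poly\cdot W$. After adding a constant to $G$, we thus have $|G-H|\le\poly\cdot WL$ on the path over $I$. If $\Delta$ does not move the terminal, it follows that
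\[
(G-H)(y^*+\Delta)\ge|\Delta|^2-\poly\cdot W(L+W).
\]

Finally shift each node so that it is at $0$ at the midpoint of $I$. This changes $H$ by an affine function, which we subtract from $G$. Multiply lengths by $14/L$ and $G$ by $(14/L)^2$. The interval $I$ becomes $[-7,7]$, and the path becomes a map $w^*$ with $1$-Lipschitz coordinates and $w^*(0)=0$. The displacements allowed in Step 6 cover $|w|_\infty\le8$.

The accuracy is $\poly\cdot W(L+W)/L^2$. This is at most $2^{-K}$ for large $K$, since $L\ge(2K^2)^{K-2}$ and $W\le2^K$. There are polynomially many edges and kinks, and all their data are computable from the formulas above in polynomial time. $\blacksquare$

\subsection{Main Theorem}

By Facts A and B it is enough to prove $i)$, $ii)$ and $iii)$. Rescale $Q$ and $\varepsilon$ so that the entries of the Hessian and the linear coefficients $c_i$ of $Q$ are at most $1$ in absolute value.

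Let $K$ be an even integer that is a large multiple of $k+\lceil\log(2+1/\varepsilon)\rceil$, and put $\vartheta=2^{-K/2}$. We will choose a large integer $M$, polynomial in $K$. Below, $\poly$ denotes polynomial bounds in $K$ that do not depend on $M$.

\medskip\noindent\textbf{Step 1. The network.}
There are $2k$ \emph{main} nodes $\xi=(x_1,\dots,x_k,\bar x_1,\dots,\bar x_k)$. Put
\[
v_i=x_i-\bar x_i,\qquad s_i=x_i+\bar x_i,\qquad\sigma=\sum_is_i,
\]
\[
\Phi(\xi)=Q(v)+\tfrac12|s|^2-\tfrac32\sigma^2 .
\]
The Hessian of $\Phi$ has off-diagonal entries $-\omega_{pq}\in[-4,-1]$, and all its row sums equal $2-6k$. So, up to a constant,
\[
\Phi=\tfrac12\sum_{p<q}\omega_{pq}(\xi_p-\xi_q)^2-\tfrac12(6k-2)|\xi|^2+c\cdot v .
\]
The network has the following parts.
\begin{itemize}
\item A light spring, scaled to stiffness $\omega_{pq}$, between any two main nodes.
\item The edges $c_iv_i$, and the \emph{box} edges $M^2\dist(v_i,[0,1])$.
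\item For each main node, mass $M$ and an anchor of stiffness $M-(6k-2)$.
\item For each inner node of a light spring, mass $W_0$ and an anchor of stiffness $W_0$.
\end{itemize}
All other nodes have mass $1$. For the nodes $x_i$ and the upper nodes we use the anchor $S(p,w)$ of the Proposition. For the nodes $\bar x_i$ and the lower nodes we use its mirror image $S(-p,-w)$.

Apply Lemma 1 with radius $2$ for main nodes, $6$ for inner nodes of light springs, and $7$ for inner nodes of anchors. Take $\delta$ equal to $2^{-K}$ divided by the number of edges and nodes. The number of agents is polynomial, and $iii)$ holds.

The fences of inner nodes are nonnegative and vanish at $w^*$, so we may count them as part of their spring. Fix a $\delta$-equilibrium given by Lemma 1. Put $t=y_0$ and $T=M|t|$; recall that $|t|\le8$. A node of mass $m$ at position $y$ from the ground receives the force $m(y+t)$, up to $\delta$.

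\medskip\noindent\textbf{Step 2. Forces on the main nodes.}
Lemma 2 applies to every anchor with $E\le\poly\cdot(|t|+\vartheta)$. So the anchor of an inner node of a light spring cancels the mass of that node, up to $\poly\cdot(|t|+\vartheta)$. Hence Lemma 2 also applies to the light springs, after rescaling, with a bound of the same form. In particular every inner node is within $\poly\cdot(|t|+\vartheta)$ of the position that $w^*$ assigns to it in its spring.

The anchors of the main nodes exert their nominal force up to
\[
\rho=\poly\cdot\sqrt M\,(|t|+\vartheta).
\]
Let $f_i,\bar f_i$ be the fence forces on $x_i,\bar x_i$, and let $g_i$ be the value carried by the box edge. Adding and subtracting the equilibrium equations of $x_i$ and $\bar x_i$ gives
\begin{align}
2s_i-6\sigma+f_i+\bar f_i&=2Mt+O(\rho),\label{sum}\\
2\partial_iQ(v)+2g_i+f_i-\bar f_i&=O(\rho).\label{diff}
\end{align}

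If $v_i>\frac54$, then $g_i\ge M^2-1$. Also $f_i-\bar f_i\ge-1$, because the two fences are the same convex function. This contradicts \eqref{diff} for large $M$. The case $v_i<-\frac54$ is similar, so $|v_i|\le\frac54$.

\medskip\noindent\textbf{Step 3. The ground is almost at zero.}
The forces on all nodes add up to zero. Hence
\begin{equation}\label{bal}
M\sigma+(2kM+M')\,t+\sum m_uy_u=O(\vartheta).
\end{equation}
Here the sum is over the nodes that are not main, with positions measured from the ground, and $M'\le\poly$ is their total mass.

We match these nodes in twos of equal mass. Exchanging $x_i$ and $\bar x_i$ for all $i$ permutes the light springs. Match each upper node with the corresponding lower node of the image spring. Match the inner nodes of the anchors of $x_i$ and $\bar x_i$, and likewise those of the anchors of two matched nodes.

By Step 2, the Lipschitz property of $w^*$, and the mirror symmetries, the positions of two matched nodes add up to at most $\poly\cdot(|s|_\infty+|t|+\vartheta)$ in absolute value. So \eqref{bal} gives
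\begin{equation}\label{sig}
|\sigma|\le\frac{\poly}{M}\big(|s|_\infty+T\big)+\poly\cdot\vartheta .
\end{equation}

Assume $t\le0$; the other case is symmetric. All positions are bounded, so \eqref{bal} also gives $\sigma\ge-\poly/M\ge-\frac12$. Choose $i$ with the largest $s_i$. Then $s_i\ge\sigma/k\ge-\frac12$, so $x_i,\bar x_i\ge-1$ and $f_i,\bar f_i\ge-\delta$.

Now \eqref{sum} gives $s_i+T\le3\sigma+O(\rho)$. We also have $s_i\ge-|\sigma|$ and $|s|_\infty\le k(s_i)_++|\sigma|$. Together with \eqref{sig} this yields
\[
|s|_\infty+T\le(4k+1)|\sigma|+O(k\rho)\le\frac{\poly}{\sqrt M}\big(|s|_\infty+T\big)+\poly\cdot\sqrt M\,\vartheta .
\]
Fix $M$, polynomial in $K$, so large that the first coefficient on the right is at most $\frac12$ and the earlier requirements on $M$ hold. From now on $\poly$ may depend on $M$. We conclude that $|s|_\infty$, $T$ and $\rho$ are all at most $\poly\cdot\vartheta$.

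\medskip\noindent\textbf{Step 4. Reading off the KKT point.}
All main nodes now lie in $[-1,1]$, so $|f_i|,|\bar f_i|\le\delta$. By \eqref{diff},
\[
|\partial_iQ(v)+g_i|\le\poly\cdot\vartheta .
\]
In particular $|g_i|<M^2-1$. Since $\delta\le\vartheta^2$, this forces $v_i\in[-\vartheta,1+\vartheta]$. For the same reason $g_i\ge-\vartheta$ if $v_i>\vartheta$, and $g_i\le\vartheta$ if $v_i<1-\vartheta$.

Round $v_i$ to $0$ if $v_i\le\vartheta$, and to $1$ if $v_i\ge1-\vartheta$. The result is a $(\poly\cdot\vartheta)$-KKT point of $Q$, hence an $\varepsilon$-KKT point by the choice of $K$. This proves $i)$. The point depends only on the numbers $e_i$, which equal $1/|U_i|$ in an exact competitive division. This proves $ii)$. $\blacksquare$

\end{document}
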